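\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\OS}{O_{\mathcal{S}}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A sharp threshold for the adiabatic approximation\\ of a two-level condensate in a light beam}
\author{Claude}
\date{Autonomous unpublished manuscript}
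\maketitle

\noindent\textbf{Abstract:}
Aftalion and Nier reduced the Gross-Pitaevskii energy of a two-level atom in a laser beam to a scalar magnetic model. Their theorem requires the ratio $\eta$ of the recoil energy to the coupling to be smaller than $\tau^{5/3}$, where $\tau$ is the ratio of the wavelength to the length scale of the detuning. They asked whether a condition of this kind is needed. We show that it is not, with the sharp energy error $O(\eta+\tau)$. We also describe the limit $\tau\to0$ for every $\eta>0$. The lower internal state is followed exactly when $\eta\le\eta_c=8/(4+\ell^2)$, where $\ell$ is the trap parameter. Below $\eta_c$, ground states converge in the Schwartz space to those of a scalar model with an effective mass. At $\eta_c$ they obey a one-dimensional Thomas-Fermi law, with an energy correction of order $\tau^{1/5}$. Above $\eta_c$ the atoms leave the centre of the trap.

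\medskip
\noindent\textbf{R\'esum\'e~:}
Nous d\'eterminons le seuil exact de validit\'e de l'approximation adiabatique pour l'\'etat fondamental d'un condensat \`a deux niveaux dans un faisceau laser. Aucune relation entre les deux param\`etres n'est n\'ecessaire. Nous donnons des estimations d'\'energie optimales sous le seuil, une loi de Thomas-Fermi au seuil, et montrons que l'approximation est fausse au-del\`a.

\section{Introduction}

Light-induced gauge fields create vortices in a condensate without stirring it \cite{LCGPS}. Their usual description, reviewed in \cite{DGJO}, assumes that each atom stays in the lower eigenstate of the local atom-light coupling. Aftalion and Nier \cite{AN} justified this for the ground states of
\[
\int_{\R^2}|\nabla\phi|^2+V_\kappa|\phi|^2+\kappa\big\langle\phi,M(x/\ell_\kappa,ky)\phi\big\rangle_{\C^2}+\frac G2|\phi|^4,
\qquad
M(x,y)=\begin{pmatrix}x&e^{iy}\\ e^{-iy}&-x\end{pmatrix},
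\]
where $\phi:\R^2\to\C^2$ has $L^2$ norm one. Their proof rests on the space-adiabatic theory of \cite{PST} and needs a very large coupling $\kappa$. Our aim is to find the exact range of validity of the approximation.

The two relevant parameters are
\[
\eta=\frac{k^2}{\kappa}>0,\qquad \tau=h^2=\frac1{k\ell_\kappa}\in(0,1].
\]
They are denoted by $\varepsilon^{2+2\delta}$ and $\tau_x$ in \cite{AN}. We write $q=(x,y)$, $D=-i\partial$, $\|\cdot\|$ for the $L^2$ norm, and $\Omega(s)=\sqrt{1+s^2}$. Without an argument, $\Omega$ means $\Omega(hx)$. After a dilation by $\sqrt{k/\ell_\kappa}$, the energy is $k/\ell_\kappa$ times
\begin{equation}\label{F}
\begin{aligned}
\cF(\psi)&=\cQ(\psi)+\frac G2\int|\psi|^4,\\
\cQ(\psi)&=\int|\nabla\psi|^2+\frac1{\eta\tau}\big\langle\psi,\big(V+M(hx,y/h)\big)\psi\big\rangle_{\C^2}.
\end{aligned}
\end{equation}
The functional $\cE_\varepsilon$ of \cite{AN} is $\eta\tau\cF$. We denote by $E(\eta,\tau)$ the infimum of $\cF$ over $\psi\in H^1(\R^2;\C^2)$ with $\|\psi\|=1$.

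As in \cite{AN}, the external potential cancels the lower eigenvalue of $M$ and the Born-Huang potential, and leaves a truncated harmonic trap with parameter $\ell>0$:
\begin{equation}\label{V}
V(q)=\frac{\eta}{\ell^2}\,v(hq)+\Omega-\frac\eta4\Big[\frac{\tau^2}{\Omega^4}+\frac1{\Omega^2}\Big].
\end{equation}
The fixed function $v$ is smooth, equals $1$ outside a compact set, and satisfies
\begin{equation}\label{v}
\min(|Q|^2,1)\le v(Q)\le|Q|^2,\qquad Q=(X,Y)\in\R^2.
\end{equation}
This includes the choice made in \cite{AN}. The factor $\frac14$ in \eqref{V} appears in the computation of the Born-Huang term in the proof of \cite[Proposition 3.1]{AN}, but it is missing from the potential displayed in the arXiv version. It is needed for the cancellation; see Subsection~\ref{quarter}.

Let $\sigma_1,\sigma_3$ be the Pauli matrices, and define $\theta(s)\in(0,\pi)$ by $\cot\theta=s$. The matrix $s\sigma_3+\sigma_1$ has the eigenvalues $\pm\Omega(s)$, with eigenvectors
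\[
e_+(s)=(\cos\tfrac\theta2,\ \sin\tfrac\theta2),\qquad e_-(s)=(\sin\tfrac\theta2,\ -\cos\tfrac\theta2).
\]
Every state will be written as
\begin{equation}\label{frame}
\psi=e^{i\sigma_3y/(2h)}\Phi,\qquad \Phi=a_+e_+(hx)+a_-e_-(hx),\qquad a=(a_+,a_-).
\end{equation}
Thus $a_\pm$ are the components of $\psi$ on the local eigenvectors of $M$, and $|\psi|=|\Phi|=|a|$ pointwise. We regard $\cF$ and $\cQ$ as functionals of $\psi$, $\Phi$ or $a$. The adiabatic ansatz is $a_+=0$.

\subsection{Main results for the Gross-Pitaevskii energy}

Set
\[
\eta_c=\frac8{4+\ell^2},\qquad\text{and, for }\eta<2,\qquad \mu=1-\frac\eta2,\quad \omega=\frac1{\ell^2}-\frac\eta{8\mu}.
\]
The number $\omega$ has the sign of $\eta_c-\eta$. The scalar model is
\begin{gather}
\cE_\eta(u)=\langle u,L_\eta u\rangle+\frac G2\int|u|^4,\notag\\
L_\eta=D_x^2+\Big(D_y-\frac x2\Big)^2-\frac\eta2D_y^2+\frac{|q|^2}{\ell^2}
=D_x^2+\mu\Big(D_y-\frac x{2\mu}\Big)^2+\omega x^2+\frac{y^2}{\ell^2}.\label{Leta}
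\end{gather}
For $\eta=0$ this is the functional $\cE_H$ of \cite{AN}. For $0\le\eta<\eta_c$, let $E(\eta,0)$ be its minimum on the unit sphere of $L^2$ and $\cM_\eta$ the set of minimizers.

For $s\in\mathbb N$, the space $\cH_s$ has the norm $\|u\|_s^2=\sum_{|\alpha|+|\beta|\le s}\|q^\alpha\partial^\beta u\|^2$ and the distance $d_s$. These norms define the topology of the Schwartz space $\cS$. For each $\eta\in[0,\eta_c)$ there is a {\L}ojasiewicz exponent $\nu\in(0,\frac12]$ such that
\begin{equation}\label{loj}
d_1(u,\cM_\eta)\le C\big(\cE_\eta(u)-E(\eta,0)\big)^\nu
\end{equation}
for normalized $u$ in any given bounded subset of $\cH_1$ (Proposition~\ref{scalar}). For $\eta=0$ it is the exponent used in \cite{AN}. Finally, the first correction in $\tau$ involves $\lambda_\eta(u)=\langle u,L_\eta u\rangle+G\int|u|^4$ and
\begin{multline}\label{R}
\cR_\eta(u)=\frac12\Big\langle u,x^3\Big(D_y-\frac x2\Big)u\Big\rangle+\frac{3\eta}4\|xD_yu\|^2\\
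+\frac{\eta^2}4\big\langle D_yu,\big(L_0+2xD_y+G|u|^2-\lambda_\eta(u)\big)D_yu\big\rangle .
\end{multline}

\begin{theorem}[Below the threshold]\label{sub}
Fix $\ell>0$, $G\ge0$ and $\eta_0\in(0,\eta_c)$. There is $\tau_0>0$ such that $\cF$ has ground states whenever $0<\eta\le\eta_0$ and $0<\tau\le\tau_0$. The following holds for every ground state and every $s\in\mathbb N$, with constants independent of $(\eta,\tau)$.
\begin{enumerate}
\item[1)] We have
\begin{gather}
|E(\eta,\tau)-E(\eta,0)|\le C\tau,\label{en1}\\
\|a_-\|_s\le C_s,\qquad \Big\|a_++\frac{\eta\sqrt\tau}2D_ya_-\Big\|_s\le C_s\,\eta\,\tau^{3/2}.\label{aplus}
\end{gather}
\item[2)] Fix $\eta_*\in[0,\eta_0]$, let $\nu$ be an exponent for which \eqref{loj} holds at $\eta_*$, and set $\xi=|\eta-\eta_*|+\tau$. Then
\begin{gather}
d_s(a_-,\cM_{\eta_*})\le C_s\,\xi^{\frac\nu{1-\nu}},\label{dist}\\
E(\eta,\tau)=E(\eta_*,0)+\min_{u\in\cM_{\eta_*}}\Big[\frac{\eta_*-\eta}2\|D_yu\|^2+\tau\cR_{\eta_*}(u)\Big]+O\big(\xi^{\frac1{1-\nu}}\big).\label{en2}
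\end{gather}
\item[3)] There is $c>0$ such that $d_2(a_-,\cM_0)\ge c(\eta+\tau)$ when $\eta+\tau$ is small.
\end{enumerate}
\end{theorem}

\begin{remark}
The setting of \cite[Theorem 1.2]{AN} is $\eta_*=0$. That theorem assumes $\eta^{\delta/(1+\delta)}\le\tau^{5/3}/C$ for some $\delta>0$. It gives $|E(\eta,\tau)-E(0,0)|\le C\tau^{2/3}$, and it bounds the $\cH_2$ distance from a truncation of the lower component to $\cM_0$ by $C(\tau^{2\nu/3}+\eta^{1/(2+2\delta)})$. The $L^\infty$ distance is bounded by the square root of this quantity.

Here the energy error is $O(\eta+\tau)$, and the distance is $O((\eta+\tau)^{\nu/(1-\nu)})$ in every $\cH_s$, with no truncation and no relation between $\eta$ and $\tau$. This answers the question of \cite[Section 6.1]{AN}.

The upper component is measured in \cite{AN} after a pseudodifferential unitary transform, and is $O(\eta\tau)$ in $L^2$. To compare, set $Z=\eta hD_y/2$ and apply the unitary map
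\[
\tilde a_+=(\cos Z)a_++(\sin Z)a_-,\qquad \tilde a_-=(\cos Z)a_--(\sin Z)a_+ .
\]
By \eqref{aplus} and Taylor's formula, $\|\tilde a_+\|_s\le C_s\eta\tau^{3/2}$ and $\|\tilde a_--a_-\|_s\le C_s\eta^2\tau$.
\end{remark}

\begin{remark}
One has $\nu=\frac12$ under the Morse-Bott condition, that is, when the minimizers form a manifold whose tangent spaces are the kernels of the Hessian. See \cite{FHT} for this condition in rotating condensates. For $\eta_*=0$, the distance in $\cH_2$ is then exactly of order $\eta+\tau$.
\end{remark}

Near $\eta_c$ the coefficient $\omega$ in \eqref{Leta} is small, and the cloud spreads along the $x$ axis. Set
\begin{gather*}
\Lambda=\Big(\frac1{4\mu}+\frac\mu{\ell^2}\Big)^{1/2},\qquad
\zeta(y)=\Big(\frac\Lambda{\pi\mu}\Big)^{1/4}e^{-\Lambda y^2/(2\mu)},\qquad g=G\int\zeta^4,\\
\gamma=\frac{1+\mu+\mu^2+\mu^3}{16\mu^4}-\frac14>0,\qquad \cV_0(x)=\omega x^2+\gamma\tau x^4 .
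\end{gather*}
Let $n$ be the minimizer of the Thomas-Fermi problem
\[
E_{TF}=\min\Big\{\int_\R\cV_0\,n+\frac g2n^2\ ;\ n\ge0,\ \int_\R n=1\Big\}.
\]

\begin{theorem}[Near the threshold]\label{crit}
Fix $\ell>0$ and $G>0$. Set $r=|\omega|^{1/3}+\tau^{1/5}$ and $\omega_-=\max(-\omega,0)$. If $|\eta-\eta_c|+\tau$ is small enough, then $\cF$ has ground states, and each of them satisfies $\|a_+\|^2\le Cr^3$ and
\begin{equation}\label{TF}
|E(\eta,\tau)-\Lambda-E_{TF}|+\big\||\psi|^2-n(x)\zeta(y)^2\big\|^2\le C\Big(r^{3/2}+r^3\frac{\omega_-^2}\tau\Big).
\end{equation}
In particular,
\[
E(\eta_c,\tau)=\Lambda+\frac59\Big(\frac{5g}8\Big)^{4/5}(\gamma\tau)^{1/5}+O(\tau^{3/10}).
\]
\end{theorem}

Beyond $\eta_c$, the energy is governed by the lower band of the full symbol. For any $\eta>0$ define
\begin{gather}
b(X,P)=P^2-\frac{\Omega(X+\eta P)-\Omega(X)}\eta+\frac{X^2}{4(1+X^2)},\qquad U(X)=\min_{P\in\R}b(X,P),\label{b}\\
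\cU(Q)=U(X)+\frac{v(Q)}{\ell^2},\qquad m(\eta)=-\inf\cU,\qquad K=\frac1{\eta_c}+\frac{\tau^2}2 .\notag
\end{gather}

\begin{theorem}[Above the threshold]\label{super}
Fix $\ell>0$ and $G\ge0$. For $\eta>\eta_c$ we have $m(\eta)>0$ and $\cU(0)>-m(\eta)$. There is a constant $C$ such that, for all $\eta>\eta_c$ and $\tau\in(0,1]$,
\[
\big|E(\eta,\tau)+m(\eta)/\tau\big|\le C,
\]
and every normalized $\psi$ with $\cF(\psi)\le E(\eta,\tau)+1$ satisfies
\[
\int\big(\cU(hq)+m(\eta)\big)|\psi|^2\le C\tau,\qquad \|a_+\|^2\ge\frac{m(\eta)-C\tau}{2K}.
\]
\end{theorem}

Our last result needs no limit in $\tau$ and is uniform in $G$. Set
\[
H_\pm=D_x^2+\Big(D_y\pm\frac x{2\Omega}\Big)^2+\frac{v(hq)}{\ell^2\tau},\qquad
\cE^{ad}(u)=\langle u,H_-u\rangle+\frac G2\int|u|^4,
\]
and let $E(0,\tau)$ be the infimum of $\cE^{ad}$ on the unit sphere of $L^2$.

\begin{theorem}[Explicit bounds]\label{expl}
Let $\ell>0$, $G\ge0$, $\tau\in(0,1]$ and $\eta(K+\ell^{-2})\le1$. Then
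\[
\Big(1-\frac{K\eta}{1-\eta/\ell^2}\Big)E(0,\tau)\le E(\eta,\tau)\le E(0,\tau).
\]
If $\eta(K+\ell^{-2})\le\frac14$, every normalized $\psi$ with $\cF(\psi)\le E(0,\tau)$ satisfies
\[
\|a_+\|^2\le4K\eta^2\tau E(0,\tau),\qquad \cE^{ad}(a_-)\le(1+4K\eta)E(0,\tau).
\]
\end{theorem}

\noindent\textbf{Consequences and applications:}
For fixed $\eta$ and $G>0$, the upper level empties as $\tau\to0$ if and only if $\eta\le\eta_c$. For $\eta>\eta_c$, the mass in a disc of radius $c/\sqrt\tau$ around the origin is $O(\tau)$ when $c$ is small.

Theorem~\ref{sub} also locates the vortices of both physical components. On bounded sets, \eqref{frame} shows that each $\psi_j$ is a nonvanishing factor times $a_-+O(\eta\sqrt\tau)$, with the error measured in $C^1$. Along a sequence such that $a_-\to u\in\cM_{\eta_*}$, each nondegenerate zero of $u$ therefore attracts exactly one zero of each $\psi_j$, with the same degree.

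The values $\kappa=10^6$, $k=50$, $\ell_\kappa=25$ quoted in \cite{AN} give $\eta=2.5\cdot10^{-3}$ and $\tau^{5/3}\simeq7\cdot10^{-6}$, so they lie outside the range $\eta\ll\tau^{5/3}$. For these values and $1\le\ell\le5$, Theorem~\ref{expl} shows that the adiabatic ansatz gives the energy within one percent, for every $G$.

\subsection{Outline of the analysis}

We use two exact expressions for $\cQ$ and no symbolic expansion.

In the variables $a_\pm$, the two levels are coupled by a first order differential operator. It is controlled by the form of $H_-$ at all frequencies, with the explicit constant $K$. Completing a square then shows that $\cQ$ is coercive for $\eta<\eta_c$ and small $\tau$. An Agmon estimate \cite{Agm} and commutators give bounds in $\cS$ that are uniform in both parameters. After that, the energy can be expanded by Taylor's formula. The exponent $\nu/(1-\nu)$ comes from the Lipschitz character of the perturbation, a classical device in optimization \cite{BS}.

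In the variable $\Phi$, the matrix part of $\cQ$ depends only on the commuting operators $x$ and $D_y$, so it can be diagonalized exactly. This diagonalization, the effective mass and the additional scalar potential are well known to physicists \cite{Spi,DGJO}. A spatial separation of spin-orbit coupled condensates was found numerically in \cite{RSSG}. Rigorous large coupling limits for a constant detuning, hence without a magnetic field, are due to Bao and Cai \cite{BC}. A profile that is Gaussian in one direction and Thomas-Fermi in the other was obtained by Aftalion, Blanc and Lerner \cite{ABL} for a scalar condensate rotating in an anisotropic harmonic trap. Theorem~\ref{crit} has the same geometry, with a quartic confinement produced by the two-level structure.

Section~\ref{linear} contains the two identities, and Section~\ref{reduced} the properties of the limiting problems. Theorems~\ref{expl} and~\ref{sub} are proved in Section~\ref{below}, and Theorems~\ref{crit} and~\ref{super} in Section~\ref{above}. Section~\ref{comments} discusses sharpness and what remains open.

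\section{Two exact formulas for the linear problem}\label{linear}

The form $\cQ$ is closed and bounded below on $\{\psi\in H^1;\ \Omega^{1/2}a_+\in L^2\}$, and equals $+\infty$ on the rest of $H^1$. In terms of $\Phi$,
\begin{equation}\label{QPhi}
\cQ=\|D_x\Phi\|^2+\Big\|\Big(D_y+\frac{\sigma_3}{2h}\Big)\Phi\Big\|^2+\frac1{\eta\tau}\langle\Phi,(V+hx\sigma_3+\sigma_1)\Phi\rangle .
\end{equation}

\subsection{The adiabatic frame}

\begin{proposition}\label{id1}
With $Tu=\Omega^{-1}\big(D_yu+\tau\,\partial_x(\Omega^{-1}u)\big)$, we have
\begin{equation}\label{Qa}
\cQ(a)=\langle a_+,H_+a_+\rangle+\langle a_-,H_-a_-\rangle+\frac2{\eta\tau}\|\Omega^{1/2}a_+\|^2+\frac2h\Real\langle a_+,Ta_-\rangle .
\end{equation}
Moreover, for every $t\in[0,1)$,
\begin{gather}
\cQ(a)\ge\langle a_+,H_+a_+\rangle+\Big(1-\frac{K\eta}{1-t}\Big)\langle a_-,H_-a_-\rangle+\frac{2t}{\eta\tau}\|\Omega^{1/2}a_+\|^2,\label{coer}\\
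\cQ(a)\ge-\frac{2K}\tau\|a_+\|^2.\label{neg}
\end{gather}
\end{proposition}

\begin{proof}
We have $e_\pm'(s)=\pm e_\mp/(2\Omega(s)^2)$ and $\sigma_3e_\pm(s)=(\pm se_\pm+e_\mp)/\Omega(s)$. Hence the components on $e_\pm$ of $\partial_x\Phi$ and of $(D_y+\frac{\sigma_3}{2h})\Phi$ are
\[
\partial_xa_\pm\mp\frac h{2\Omega^2}a_\mp\qquad\text{and}\qquad\Big(D_y\pm\frac x{2\Omega}\Big)a_\pm+\frac1{2h\Omega}a_\mp .
\]
Expand the squares in \eqref{QPhi}. The term $\big(\frac\tau{4\Omega^4}+\frac1{4\tau\Omega^2}\big)|a|^2$ is cancelled by the bracket in \eqref{V}. After an integration by parts, the cross terms give the last term of \eqref{Qa}. This proves \eqref{Qa}.

Next, write
\[
\Omega\,Tu=\Big(D_y-\frac x{2\Omega}\Big)u+\Big(\frac12-\frac{\tau^2}{\Omega^2}\Big)\frac x\Omega u+\frac\tau\Omega\partial_xu .
\]
Here $|\frac12-\tau^2\Omega^{-2}|\le\frac12$, and $x^2/\Omega^2\le v(hq)/\tau$ by \eqref{v}. The Cauchy-Schwarz inequality gives
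\begin{equation}\label{T}
\|Tu\|^2\le\Big(1+\frac{\ell^2}4+\tau^2\Big)\langle u,H_-u\rangle=2K\langle u,H_-u\rangle .
\end{equation}
Finally, $\frac2h|\langle a_+,Ta_-\rangle|\le\frac A\tau\|a_+\|^2+\frac1A\|Ta_-\|^2$ for any $A>0$. The choice $A=2(1-t)/\eta$ gives \eqref{coer}, and $A=2K$ gives \eqref{neg}.
\end{proof}

\subsection{The lower band}

Let $S=hx+\eta hD_y$, which is a multiplication operator after Fourier transform in $y$. Expanding the square in \eqref{QPhi}, we find
\begin{multline}\label{band}
\cQ(\Phi)=\|D_x\Phi\|^2+\Big\langle\Phi,\Big(\frac{b(hx,hD_y)}\tau+\frac{v(hq)}{\ell^2\tau}-\frac\tau{4\Omega^4}\Big)\Phi\Big\rangle\\
+\frac1{\eta\tau}\big\langle\Phi,\big(S\sigma_3+\sigma_1+\Omega(S)\big)\Phi\big\rangle .
\end{multline}
The last term is nonnegative, and it vanishes when $\Phi=e_-(S)f$ with $f$ scalar. In particular,
\begin{equation}\label{pointwise}
\cQ(\psi)\ge\int\Big(\frac{\cU(hq)}\tau-\frac\tau4\Big)|\psi|^2 .
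\end{equation}

\begin{lemma}\label{U}
The function $\cU$ is bounded and continuous, and has the following properties.
\begin{enumerate}
\item[1)] For $\eta<2$ we have $\cU\ge-\omega_-$. For each $R>0$ there is $c_0>0$ such that $\cU\ge c_0$ on $\{|Q|\ge R\}$ when $\eta$ is close enough to $\eta_c$.
\item[2)] For $\eta>\eta_c$ we have $m(\eta)>0$ and $\cU(0)>-m(\eta)$.
\item[3)] For $\eta<2$, the function $b(X,\cdot)$ has a unique minimum point $P_*(X)$, smooth in $X$. Uniformly for $X,Z\in\R$ and $\eta$ in compact subsets of $(0,2)$,
\begin{gather}
\max\Big(0,\frac1{2\mu}-CX^2\Big)\le P_*'(X)\le\frac1{2\mu},\label{Pstar}\\
\mu Z^2\le b(X,P_*(X)+Z)-U(X)\le\mu Z^2+C(X^2+Z^2)Z^2,\label{convex}\\
U(X)+X^2/\ell^2=\omega X^2+\gamma X^4+O(X^6).\label{taylor}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
A minimum point in \eqref{b} solves $2P=\Omega'(X+\eta P)$, so it lies in $[-\frac12,\frac12]$. Since $\Omega$ is $1$-Lipschitz, $U$ is bounded and continuous.

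1) The bounds $|\Omega'|\le1$ and $\Omega''\le1$ give respectively
\[
b\ge P^2-|P|+\tfrac14\Omega'(X)^2,\qquad b\ge\mu P^2-P\Omega'(X)+\tfrac14\Omega'(X)^2 .
\]
Minimizing in $P$ and using \eqref{v}, we obtain $U(X)\ge-\frac1{4(1+X^2)}$ and
\[
\cU(Q)\ge\frac1{\ell^2}\Big(\min(|Q|^2,1)-\frac{X^2}{1+X^2}\Big)+\omega\frac{X^2}{1+X^2}.
\]
The bracket is nonnegative, and has a positive lower bound on $\{|Q|\ge R,\ |X|\le1+\ell\}$. For $|X|\ge1+\ell$, the bound on $U$ gives $\cU\ge\frac3{4\ell^2}$.

2) The quadratic part of $b(X,P)+X^2/\ell^2$ at the origin is
\[
(1-\tfrac\eta2)P^2-XP+(\tfrac14+\ell^{-2})X^2 .
\]
It takes negative values when $\eta>\eta_c$, so $m(\eta)>0$. Suppose that $b+v/\ell^2$ reaches its infimum at $Q=0$, $P=P_0$. Then $0=\partial_Xb(0,P_0)=-\Omega'(\eta P_0)/\eta$. Thus $P_0=0$ and the infimum is $0$, a contradiction.

3) We have $\partial_P^2b=2-\eta\Omega''(X+\eta P)\ge2\mu$. Hence $P_*$ is unique, smooth and odd, and $P_*'=\Omega''/(2-\eta\Omega'')$, evaluated at $X+\eta P_*$. Since $\max(0,1-\frac32s^2)\le\Omega''(s)\le1$, we get $|P_*|\le|X|/(2\mu)$, and then \eqref{Pstar} and \eqref{convex}. In particular $P_*=X/(2\mu)+O(X^3)$, so that
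\[
U(X)=b\Big(X,\frac X{2\mu}\Big)+O(X^6)=\frac{X^2}{4\mu^2}-\frac{\Omega(X/\mu)-\Omega(X)}\eta+\frac{X^2-X^4}4+O(X^6).
\]
Inserting $\Omega(s)=1+s^2/2-s^4/8+O(s^6)$ and $\eta=2(1-\mu)$ gives \eqref{taylor}.
\end{proof}

\section{The reduced minimization problems}\label{reduced}

\subsection{The scalar model with an effective mass}

For $0\le\eta\le\eta_0<\eta_c$, the symbol of \eqref{Leta} is a positive definite quadratic form on $\R^4$. So $L_\eta$ is positive and globally elliptic, hence an isomorphism from $\cH_{s+2}$ onto $\cH_s$ \cite[Chapter IV]{Shu}. By continuity in $\eta$, the estimate
\begin{equation}\label{ell}
\|z\|_{s+2}\le C_s\|L_\eta z\|_s
\end{equation}
is uniform on $[0,\eta_0]$. The Leibniz rule and $\cH_1\subset L^6$ also give
\begin{equation}\label{prod}
\|u_1u_2u_3\|_s\le C_s\|u_1\|_{s+1}\|u_2\|_{s+1}\|u_3\|_{s+1}.
\end{equation}

\begin{proposition}\label{scalar}
The sets $\cM_\eta$, $0\le\eta\le\eta_0$, are nonempty and compact in every $\cH_s$, and their union is bounded in $\cS$. For each such $\eta$, \eqref{loj} holds with some $\nu\in(0,\frac12]$. It holds with $\nu=\frac12$ under the Morse-Bott condition.
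\end{proposition}

\begin{proof}
The form of $L_\eta$ is equivalent to $\|\cdot\|_1^2$, and $\cH_1$ is compactly embedded in $L^2\cap L^4$. So minimizing sequences are precompact in $\cH_1$. Minimizers are uniformly bounded in $\cH_1$ and solve $L_\eta u=\lambda_\eta(u)u-G|u|^2u$. The bounds in $\cS$ follow by induction from \eqref{ell} and \eqref{prod}.

For \eqref{loj} we use Simon's reduction \cite{Sim}, as is done for $\eta=0$ in \cite[Proposition 4.2]{AN}. By compactness, it suffices to work near one $u_*\in\cM_\eta$. For small $z\in\cH_1$ with $\Real\langle u_*,z\rangle=0$, the function
\[
J(z)=\cE_\eta\Big(\frac{u_*+z}{\|u_*+z\|}\Big)-E(\eta,0)
\]
is real analytic and nonnegative. Its Hessian at $0$ is a compact perturbation of $2\langle z,L_\eta z\rangle$. It therefore has a finite dimensional kernel $\mathcal N$, and it is coercive on a complement of $\mathcal N$. Write $z=z_0+z_1$ accordingly.

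The analytic implicit function theorem gives the local minimum point $Z(z_0)$ of $z_1\mapsto J(z_0+z_1)$. With $j(z_0)=J(z_0+Z(z_0))$, we have
\[
J(z_0+z_1)\ge j(z_0)+c\|z_1-Z(z_0)\|_1^2 .
\]
The function $j$ is analytic in finitely many variables. The {\L}ojasiewicz inequality \cite{Loj} states that $\operatorname{dist}(z_0,j^{-1}(0))\le C|j(z_0)|^\nu$ near $0$ for some $\nu>0$, which we may take at most $\frac12$. This gives \eqref{loj}. Under the Morse-Bott condition, the zeros of $J$ project onto a neighbourhood of $0$ in $\mathcal N$. Then $j\equiv0$ and $\nu=\frac12$ is allowed.
\end{proof}

\subsection{The Thomas-Fermi problem}

Here $G>0$, and $|\eta-\eta_c|+\tau$ is small. The minimizer is $n=(\lambda_0-\cV_0)_+/g$, where $\lambda_0$ is fixed by $\int n=1$. Thus
\begin{equation}\label{TFeq}
\cV_0+gn\ge\lambda_0\ \text{ on }\R,\qquad E_{TF}=\lambda_0-\frac g2\int n^2 .
\end{equation}
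For $\omega=0$, a direct integration gives $\lambda_0=(5g/8)^{4/5}(\gamma\tau)^{1/5}$ and $E_{TF}=\frac59\lambda_0$.

In general, set $\Gamma=r+\omega_-^2/\tau$. Since $|\omega|\le r^3$ and $\tau\le r^5$, we have $\tau\Gamma\le2r^6$. Hence, for any fixed $C_1$,
\begin{equation}\label{scale}
\tau x^4\le C_1\Gamma\quad\Longrightarrow\quad \tau x^2\le Cr^3\ \text{ and }\ \tau^2x^6\le Cr^3\Gamma .
\end{equation}

\begin{lemma}\label{TFlem}
We have $\lambda_0\le Cr$, $n\le Cr$ and $|E_{TF}|\le C\Gamma$. There is a real normalized $\varphi\in H^1(\R)$, supported in $\{\tau x^4\le C\Gamma\}$, such that $\varphi^2\le Cr$ and
\[
\int\varphi'^2+\cV_0\varphi^2+\frac g2\varphi^4\le E_{TF}+Cr^{3/2}.
\]
\end{lemma}

\begin{proof}
If $x_0$ minimizes $\cV_0$, then $\cV_0(x_0+z)-\min\cV_0\le C(|\omega|z^2+\tau z^4)\le Cr$ for $|z|\le1/r$. Therefore
\[
g=\int(\lambda_0-\cV_0)_+\ge r^{-1}(\lambda_0-\min\cV_0-Cr),
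\]
that is, $\lambda_0-\min\cV_0\le Cr$. As $\min\cV_0\le0$, this bounds $\lambda_0$ and $n$. The inequality $\cV_0\ge\frac\gamma2\tau x^4-C\omega_-^2/\tau$ then gives $|E_{TF}|\le C\Gamma$, and $\tau x^4\le C\Gamma$ on $\supp n$.

Take a real, even, normalized $\chi\in C_0^\infty(-1,1)$. Set $L=r^{-3/4}$ and $\varphi=\big(n*L^{-1}\chi^2(\cdot/L)\big)^{1/2}$. The Cauchy-Schwarz inequality gives $\int\varphi'^2\le L^{-2}\int\chi'^2$. Also $\varphi^2\le Cr$ and $\int\varphi^4\le\int n^2$. Since $\tau L^4\le\Gamma$, we still have $\tau x^4\le C\Gamma$ within distance $L$ of $\supp n$. There $|\cV_0''|\le Cr^3$ by \eqref{scale}. As $\chi$ is even, it follows that $\int\cV_0\varphi^2\le\int\cV_0n+CL^2r^3$. Finally, $L^{-2}=L^2r^3=r^{3/2}$.
\end{proof}

\section{The complete problem below the threshold}\label{below}

\subsection{Proof of Theorem~\ref{expl}}

By \eqref{Qa}, $\cF(0,u)=\cE^{ad}(u)$. So $E(\eta,\tau)\le E_0$, where $E_0=E(0,\tau)$.

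Next, test $\cE^{ad}$ on $j^{-1}e^{iy/(2h)}\chi((x-j^2)/j,\,y/j)$, with $\chi\in C_0^\infty(\R^2)$ normalized, and let $j\to\infty$. On the support, $v=1$ and $x/(2\Omega)\to1/(2h)$. This gives $E_0\le1/(\ell^2\tau)$.

Let $a$ be normalized and $p=\|a_+\|^2$. By homogeneity, $\cE^{ad}(a_-)\ge(1-p)^2E_0\ge(1-2p)E_0$. If $\vartheta=K\eta/(1-t)$ is at most $1$, then \eqref{coer} and $|a|\ge|a_-|$ give
\[
\cF(a)\ge(1-\vartheta)\cE^{ad}(a_-)+\frac{2tp}{\eta\tau}\ge(1-\vartheta)E_0+\frac{2p}{\eta\tau}\Big(t-\frac\eta{\ell^2}\Big).
\]
The choice $t=\eta/\ell^2$ proves the lower bound on $E(\eta,\tau)$.

If $\eta(K+\ell^{-2})\le\frac14$ and $\cF(a)\le E_0$, take $t=\frac12$. We obtain $p/(2\eta\tau)\le2K\eta E_0$ and $(1-2K\eta)\cE^{ad}(a_-)\le E_0$, which imply the last two estimates. \qed

\subsection{Existence of ground states}

\begin{lemma}\label{exist}
Assume that $\cQ(\psi)\ge\int W|\psi|^2$ for all $\psi$, where $W$ is bounded, $W\ge-C_0$, and $W\ge\Sigma$ outside a compact set. If $\Sigma>2E(\eta,\tau)+C_0$, then $\cF$ has a ground state.
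\end{lemma}

\begin{proof}
Write $E=E(\eta,\tau)$. A minimizing sequence is bounded in the form domain. Let $\psi$ be a weak limit and $p=\|\psi\|^2\le1$. The form $\cQ(\psi)-\int\min(W,\Sigma)|\psi|^2$ is nonnegative, and $\min(W,\Sigma)-\Sigma$ has compact support. So $\cF-\Sigma\|\cdot\|^2$ is weakly lower semicontinuous, and $\cF(\psi)-\Sigma p\le E-\Sigma$.

Since $\cQ+C_0\|\cdot\|^2\ge0$, homogeneity gives $\cF(\psi)+C_0p\ge p^2(E+C_0)$, with $E+C_0\ge0$. Hence
\[
(1-p)(\Sigma+C_0)\le(1-p^2)(E+C_0)\le2(1-p)(E+C_0).
\]
This forces $p=1$, and $\psi$ is a minimizer.
\end{proof}

In the rest of this section, $\eta\le\eta_0<\eta_c$. Choose $t>0$ and $\tau_0$ so small that $K\eta_0<1-t$ for $\tau\le\tau_0$. Using $x^2/\Omega^2\le v(hq)/\tau$ again, we deduce from \eqref{coer} that $\cQ(a)\ge cN(a)^2$, where
\begin{equation}\label{N}
N(a)^2=\|\nabla a\|^2+\int\min(|q|^2,\tau^{-1})|a|^2+\frac1{\eta\tau}\|a_+\|^2 .
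\end{equation}
A fixed test function gives $E(\eta,\tau)\le E(0,\tau)\le C$. After decreasing $\tau_0$, Lemma~\ref{exist} applies with $C_0=0$ and $\Sigma=c/\tau$. A ground state solves
\begin{equation}\label{EL}
\cL a+G|a|^2a=\lambda a,\qquad
\cL=\begin{pmatrix}H_++\frac{2\Omega}{\eta\tau}&h^{-1}T\\ h^{-1}T^*&H_-\end{pmatrix},
\end{equation}
with $0\le\lambda\le2E(\eta,\tau)\le C$.

\subsection{Uniform estimates in the Schwartz space}

We write $f=\OS(t)$ when $\|f\|_s\le C_st$ for every $s$, uniformly in $(\eta,\tau)$. For $u=\OS(1)$, Taylor's formula and \eqref{v} give
\begin{equation}\label{exp}
\begin{aligned}
H_-u&=L_0u+\tfrac\tau2x^3(D_y-\tfrac x2)u+\OS(\tau^2),\\
H_+u&=(L_0+2xD_y)u+\OS(\tau),\\
\Omega^{-1/2}Tu&=D_yu+\tau(\partial_xu-\tfrac34x^2D_yu)+\OS(\tau^2).
\end{aligned}
\end{equation}
In the same way, $T^*u=D_yu+\OS(\tau)$, and $\Omega^ju=u+\OS(\tau)$ for any fixed $j\in\R$.

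\begin{proposition}\label{unif}
If $\tau_0$ is small enough, every ground state satisfies \eqref{aplus}.
\end{proposition}

\begin{proof}
\emph{First step: decay.} Let $f=e^{\min(|q|,j)}$. The form \eqref{F} is the Dirichlet integral plus a Hermitian potential. Testing \eqref{EL} with $f^2a$ therefore gives
\[
\cQ(fa)=\int\big((\lambda-G|a|^2)f^2+|\nabla f|^2\big)|a|^2\le(\lambda+1)\|fa\|^2 .
\]
For $\tau_0$ small there is a fixed $R$ such that $c\min(|q|^2,\tau^{-1})\ge\lambda+2$ when $|q|\ge R$. From $\cQ\ge cN^2$ we get $\|fa\|^2\le Ce^{2R}$. Letting $j\to\infty$ yields
\begin{equation}\label{agmon}
\|e^{|q|}a\|\le C .
\end{equation}
For fixed $(\eta,\tau)$, the coefficients of \eqref{EL} are smooth, and they and their derivatives grow at most polynomially. Interior elliptic estimates on unit discs and \eqref{agmon} show that $a\in\cS$. This justifies the next computation.

\emph{Second step: derivatives.} Let $N_s$ be the maximum of $N(Za)$ over the monomials $Z=q^\alpha\partial^\beta$ with $|\alpha|+|\beta|\le s$. Up to lower order terms, a monomial of order $s+1$ is either a derivative of a monomial of order $s$ or a power of $q$. So \eqref{N} and \eqref{agmon} give
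\begin{equation}\label{Ns}
\|a\|_{s+1}\le C_s(N_s+\|a\|_s+1),\qquad \|a_+\|_s\le C_s\sqrt{\eta\tau}\,N_s .
\end{equation}
We know that $N_0\le C$, hence $\|a\|_1\le C$. Let $s\ge1$ and assume $N_{s-1}+\|a\|_s\le C$. For $Z$ of order at most $s$, \eqref{EL} yields
\begin{equation}\label{comm}
cN(Za)^2\le\cQ(Za)=\langle Za,[\cL,Z]a\rangle+\lambda\|Za\|^2-G\langle Za,Z(|a|^2a)\rangle .
\end{equation}
We estimate the terms on the right.
\begin{itemize}
\item Write $H_\pm=-\Delta\pm\frac x\Omega D_y+W$, with $W=\frac{x^2}{4\Omega^2}+\frac{v(hq)}{\ell^2\tau}$. Uniformly in $\tau$, the derivatives of positive order of $x/\Omega$ are bounded, and those of $W$ are $O(1+|q|)$. Hence $\|[H_\pm,Z]a_\pm\|\le C\|a\|_s$, and these terms contribute $O(1)$.
\item The operators $T$ and $T^*$ are of first order, and their coefficients are uniformly bounded with all their derivatives. By \eqref{Ns}, their commutators contribute at most $Ch^{-1}\|a_+\|_s\|a_-\|_s\le CN_s$.
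\item The derivatives of positive order of $\Omega$ are bounded. So $[\Omega,Z]$ contributes at most $C(\eta\tau)^{-1}\|a_+\|_s\|a_+\|_{s-1}\le CN_sN_{s-1}$.
\item In the nonlinear term, move one factor of $Z$ to the left side of the scalar product. By \eqref{prod} and \eqref{Ns}, this term is at most $C\|a\|_{s+1}\|a\|_s^3\le C(N_s+1)$.
\end{itemize}
Taking the maximum over $Z$ in \eqref{comm} gives $N_s^2\le C(N_s+1)$. With \eqref{Ns}, this closes the induction. Thus $a=\OS(1)$.

\emph{Third step: the upper component.} The first line of \eqref{EL} reads
\[
a_+=-\frac{\eta h}{2\Omega}Ta_--\frac{\eta\tau}{2\Omega}\big(H_++G|a|^2-\lambda\big)a_+ .
\]
It shows first that $a_+=\OS(\eta h)$. The last term is then $\OS(\eta^2h^3)$. Since $\Omega^{-1}Ta_-=D_ya_-+\OS(\tau)$, we obtain \eqref{aplus}.
\end{proof}

\subsection{Expansion of the energy}

\begin{lemma}\label{energy}
Let $u=\OS(1)$ be normalized and let $w=-\frac12D_yu+\OS(\tau)$. Set $a=c_a(\eta hw,u)$, where $c_a>0$ is chosen so that $\|a\|=1$. Then
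\[
\cF(a)=\cE_\eta(u)+\tau\cR_\eta(u)+O(\tau^2).
\]
\end{lemma}

\begin{proof}
Completing the square in \eqref{Qa} gives
\begin{multline*}
c_a^{-2}\cQ(a)=\langle u,H_-u\rangle-\frac\eta2\|\Omega^{-1/2}Tu\|^2+\eta^2\tau\langle w,H_+w\rangle\\
+2\eta\big\|\Omega^{1/2}w+\tfrac12\Omega^{-1/2}Tu\big\|^2 .
\end{multline*}
The last term is $O(\tau^2)$. By \eqref{exp} and $\Real\langle D_yu,\partial_xu\rangle=0$, the other terms add up to
\[
\langle u,L_\eta u\rangle+\tau\Big[\tfrac12\langle u,x^3(D_y-\tfrac x2)u\rangle+\tfrac{3\eta}4\|xD_yu\|^2+\tfrac{\eta^2}4\langle D_yu,(L_0+2xD_y)D_yu\rangle\Big]
\]
up to $O(\tau^2)$. It remains to insert
\begin{gather*}
c_a^2=1-\tfrac14\eta^2\tau\|D_yu\|^2+O(\tau^2),\\
c_a^{-4}\int|a|^4=\int|u|^4+\tfrac12\eta^2\tau\int|u|^2|D_yu|^2+O(\tau^2),
\end{gather*}
and to compare with \eqref{R}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{sub}}

Let $a$ be a ground state and $u=a_-/\|a_-\|$. By Proposition~\ref{unif}, $u-a_-=\OS(\eta^2\tau)$ and $a$ has the form required in Lemma~\ref{energy}. That lemma also applies to any normalized $u'=\OS(1)$, with $w=-\frac12D_yu'$. Hence
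\begin{equation}\label{two}
E(\eta,\tau)=\cE_\eta(u)+\tau\cR_\eta(u)+O(\tau^2)\le\cE_\eta(u')+\tau\cR_\eta(u')+O(\tau^2).
\end{equation}
Taking $u'\in\cM_\eta$ proves \eqref{en1}, and completes part 1).

For part 2), insert \eqref{aplus} and \eqref{exp} in the second line of \eqref{EL}:
\begin{equation}\label{ELu}
(L_\eta+G|u|^2-\lambda)u=-\frac\tau2x^3\Big(D_y-\frac x2\Big)u+\OS(\tau^2+\eta\tau).
\end{equation}
In particular $(L_{\eta_*}+G|u|^2-\lambda)u=\OS(\xi)$, and $\lambda=\lambda_{\eta_*}(u)+O(\xi)$.

Choose $u_*\in\cM_{\eta_*}$ that realizes $d=d_1(u,\cM_{\eta_*})$, and let $\lambda_*=\lambda_{\eta_*}(u_*)$. Then $|\lambda-\lambda_*|\le C(d+\xi)$. Subtract the equations for $u$ and $u_*$. Since both functions are $\OS(1)$, \eqref{ell} gives $\|u-u_*\|_{s+2}\le C_s(\|u-u_*\|_s+d+\xi)$. By induction,
\begin{equation}\label{boot}
u-u_*=\OS(d+\xi).
\end{equation}

Set $B(z)=\frac{\eta_*-\eta}2\|D_yz\|^2+\tau\cR_{\eta_*}(z)$. On bounded subsets of $\cS$ we have $\cE_\eta+\tau\cR_\eta=\cE_{\eta_*}+B+O(\xi^2)$, and $B$ is Lipschitz for $d_2$ with constant $C\xi$. So \eqref{loj}, \eqref{two} with $u'=u_*$, and \eqref{boot} give
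\[
c\,d^{1/\nu}\le\cE_{\eta_*}(u)-E(\eta_*,0)\le B(u_*)-B(u)+C\xi^2\le C\xi(d+\xi).
\]
Thus either $d\le\xi$ or $d^{1/\nu-1}\le C\xi$. As $\nu/(1-\nu)\le1$, we have $d+\xi\le C\xi^{\nu/(1-\nu)}$ in both cases. With \eqref{boot}, this proves \eqref{dist}.

The upper bound in \eqref{en2} follows from \eqref{two}, with $u'$ minimizing $B$ on $\cM_{\eta_*}$. The lower bound follows from $E(\eta,\tau)\ge E(\eta_*,0)+B(u_*)-C\xi(d+\xi)$.

For part 3), set $\xi=\eta+\tau$. Suppose that $\|a_--u_*\|_2=o(\xi)$ along a sequence with $\xi\to0$ and $u_*\in\cM_0$. Then $\|u-u_*\|_2=o(\xi)$, and $u-u_*\to0$ in $\cS$ by interpolation. Subtracting the equation for $u_*$ from \eqref{ELu}, we find
\[
\Big[-\frac\eta2D_y^2+\frac\tau2x^3\Big(D_y-\frac x2\Big)\Big]u_*=(\lambda-\lambda_*)u_*+o(\xi)\quad\text{in }L^2 .
\]
Divide by $\xi$ and extract a convergent subsequence. Some element of $\cM_0$ is then an eigenfunction of $-tD_y^2+(1-t)x^3(D_y-\frac x2)$, for some $t\in[0,1]$. After Fourier transform in $y$, this operator is the multiplication by a nonconstant polynomial. It has no eigenfunction in $L^2(\R^2)$, which is a contradiction. \qed

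\section{The complete problem near and above the threshold}\label{above}

In the first three subsections, $G>0$ and $|\eta-\eta_c|+\tau$ is small. Set
\[
A(x)=\frac{P_*(hx)}h,\qquad \cV(x)=\frac{U(hx)}\tau+\frac{x^2}{\ell^2},\qquad \beta=\Big(\frac1{4\mu^2}+\frac1{\ell^2}\Big)^{1/2}.
\]
By \eqref{taylor}, $\cV=\cV_0+O(\tau^2x^6)$. The oscillator $\mu D_y^2+\beta^2y^2$ has the eigenvalues $\Lambda,3\Lambda,\dots$, with $\Lambda=\sqrt\mu\,\beta$, and its ground state is $\zeta$. Let $\Pi$ be the orthogonal projection on $\zeta$ in the variable $y$.

\subsection{Upper bound near the threshold}

Take $\varphi$ from Lemma~\ref{TFlem} and set
\[
f=e^{iA(x)y}\varphi(x)\zeta(y),\qquad \Phi=e_-(S)f .
\]
Then $\|\Phi\|=1$ and the last term of \eqref{band} vanishes. The real vector $e_-'$ is orthogonal to $e_-$ and has length at most $\frac12$. After Fourier transform in $y$, this gives
\[
\|D_x\Phi\|^2\le\|D_xf\|^2+C\tau,\qquad \|y\Phi\|^2\le\|y\zeta\|^2+C\tau,\qquad \|x\Phi\|=\|x\varphi\| .
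\]
By \eqref{Pstar} and \eqref{convex},
\begin{gather*}
\|D_xf\|^2\le\|\varphi'\|^2+\frac1{4\mu^2}\|y\zeta\|^2,\\
\frac1\tau\langle\Phi,b(hx,hD_y)\Phi\rangle\le\mu\|\zeta'\|^2+\int\Big(\frac{U(hx)}\tau+C\tau(1+x^2)\Big)\varphi^2 .
\end{gather*}
Since $v(Q)\le|Q|^2$, we obtain
\[
\cQ(\Phi)\le\Lambda+\int\varphi'^2+\big(\cV+C\tau(1+x^2)\big)\varphi^2 .
\]

For the quartic term, note that $|\Phi|=\varphi(x)\,|e_-(s+\eta hD_y)\zeta|$, with $s=hx+\eta hA(x)$. Uniformly in $s$, the function $\big(e_-(s+\eta hD_y)-e_-(s)\big)\zeta$ is $O(h)$ in $H^1(\R)$, hence in $L^4(\R)$. So $G\int|\Phi|^4\le(g+Ch)\int\varphi^4$, and $h\int\varphi^4\le Cr^{7/2}$. Lemma~\ref{TFlem} and \eqref{scale} now give
\begin{equation}\label{up}
E(\eta,\tau)\le\Lambda+E_{TF}+C(r^{3/2}+r^3\Gamma).
\end{equation}

\subsection{Lower bound near the threshold}

\begin{lemma}\label{trans}
For every compactly supported $f\in H^1(\R^2;\C^2)$,
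\[
\|(D_x+A'y)f\|^2+\mu\|D_yf\|^2+\frac{\|yf\|^2}{\ell^2}\ge\int(\Lambda-C\tau x^2)|f|^2+c\|f-\Pi f\|^2 .
\]
\end{lemma}

\begin{proof}
Set $c_1=1/(2\mu\beta)$ and $c_2=1/(\ell\beta)$, so that $c_1^2+c_2^2=1$. Define
\[
B_1=c_1(D_x+A'y)+c_2\,y/\ell,\qquad B_2=c_2(D_x+A'y)-c_1\,y/\ell .
\]
The left-hand side equals $\mu\|D_yf\|^2+\|B_1f\|^2+\|B_2f\|^2$. Since $i[D_y,B_1]=c_1A'+c_2/\ell$, it also equals
\[
\|(\sqrt\mu D_y-iB_1)f\|^2+\|B_2f\|^2+\sqrt\mu\int(c_1A'+c_2/\ell)|f|^2 .
\]
By \eqref{Pstar}, $\sqrt\mu(c_1A'+c_2/\ell)\ge\Lambda-C\tau x^2$. Moreover $B_1-(c_1/c_2)B_2=\beta y$. By the Cauchy-Schwarz inequality, the sum of the two squares is therefore at least
\[
c_2^2\|(\sqrt\mu D_y-i\beta y)f\|^2=c_2^2\langle f,(\mu D_y^2+\beta^2y^2-\Lambda)f\rangle\ge2c_2^2\Lambda\|f-\Pi f\|^2 .\qedhere
\]
\end{proof}

Fix $R\in(0,\frac12]$ so small that $|\cV-\cV_0|\le\frac\gamma4\tau x^4$ for $|hx|\le2R$. We claim that, for any fixed $C_2$,
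\begin{equation}\label{chem}
\cV(x)-C_2\tau x^2+gn(x)\ge\lambda_0-Cr^3(1+\Gamma)\qquad\text{for }|hx|\le2R .
\end{equation}
Indeed, $\cV-C_2\tau x^2\ge\frac\gamma2\tau x^4-C\Gamma$ in this region, while $\lambda_0\le C\Gamma$. So \eqref{chem} holds where $\tau x^4\ge C_1\Gamma$, if $C_1$ is large. Where $\tau x^4\le C_1\Gamma$, it follows from \eqref{TFeq} and \eqref{scale}.

Choose smooth real $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ on $\{|Q|\le R\}$ and $\chi_1=0$ on $\{|Q|\ge2R\}$. Let $\Phi$ be normalized, of finite energy, and set
\[
\Phi_j=\chi_j(hq)\Phi,\qquad f=e^{-iA(x)y}\Phi_1 .
\]
The IMS localization formula \cite{CFKS} gives $\cQ(\Phi)\ge\cQ(\Phi_1)+\cQ(\Phi_2)-C\tau$. By \eqref{pointwise} and Lemma~\ref{U},
\[
\cQ(\Phi_2)\ge(c_0/\tau-1)\|\Phi_2\|^2\ge(\Lambda+\lambda_0)\|\Phi_2\|^2 .
\]
On the support of $\Phi_1$ we have $v(hq)=\tau|q|^2$. So \eqref{band}, \eqref{convex} and Lemma~\ref{trans} give
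\[
\cQ(\Phi_1)\ge\int(\Lambda+\cV-C\tau x^2)|f|^2+c\|f-\Pi f\|^2-\tau .
\]

For the quartic term, set $\rho_0=n(x)\zeta(y)^2$. Since $|\Phi|\ge|f|$,
\[
\frac G2\int|\Phi|^4\ge\frac G2\big\||\Phi|^2-\rho_0\big\|^2+G\int\rho_0|f|^2-\frac g2\int n^2 .
\]
By the definition of $g$, we have $\Pi(G\zeta^2-g)\Pi=0$. As $n\le Cr$, this implies
\[
G\int\rho_0|f|^2\ge g\int n|f|^2-Cr\|f-\Pi f\| .
\]
Add these inequalities and use $c\|f-\Pi f\|^2-Cr\|f-\Pi f\|\ge-C'r^2$. With \eqref{chem}, \eqref{TFeq} and $\|f\|^2+\|\Phi_2\|^2=1$, we arrive at
\begin{equation}\label{low}
\cF(\Phi)\ge\Lambda+E_{TF}+\frac G2\big\||\Phi|^2-\rho_0\big\|^2-C(r^2+r^3\Gamma).
\end{equation}

\subsection{End of the proof of Theorem~\ref{crit}}

We have $E(\eta,\tau)\le E(0,\tau)\le C$. By \eqref{pointwise} and Lemma~\ref{U}, Lemma~\ref{exist} applies with $C_0=\omega_-/\tau+1$ and $\Sigma=c_0/\tau-1$. So ground states exist, and \eqref{TF} follows from \eqref{up} and \eqref{low}.

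It remains to estimate $a_+$. Set $\eta'=\eta+r^3$. By \eqref{TF} and Lemma~\ref{TFlem}, both $E(\eta,\tau)$ and $E(\eta',\tau)$ differ from the value of $\Lambda$ at $\eta_c$ by $O(r+r^6/\tau)$. Only one term of \eqref{Qa} depends on $\eta$. Using a ground state for $\eta$ as a test function for $\eta'$, we get
\[
\frac2\tau\Big(\frac1\eta-\frac1{\eta'}\Big)\|a_+\|^2\le E(\eta,\tau)-E(\eta',\tau)\le C\Big(r+\frac{r^6}\tau\Big).
\]
Hence $\|a_+\|^2\le C(\tau r^{-2}+r^3)\le Cr^3$. \qed

\subsection{Proof of Theorem~\ref{super}}

The first assertion is part of Lemma~\ref{U}, and \eqref{pointwise} gives $E(\eta,\tau)\ge-m(\eta)/\tau-\frac14$.

For the upper bound, fix a real, radial, normalized $\chi\in C_0^\infty(\R^2)$. Given $Q_0=(X_0,Y_0)$ and $P_0$, take
\[
\Phi(q)=e^{iP_0y/h}\,\chi(q-Q_0/h)\,e_-(X_0+\eta P_0).
\]
Insert this in \eqref{QPhi} and expand the potential around $Q_0$. The first order terms vanish because $\chi$ is real and even. The second derivatives of $\Omega(X)/\eta$, $\Omega(X)^{-2}$ and $v$ are bounded uniformly for $\eta\ge\eta_c$. Hence
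\[
\cF(\Phi)\le\frac1\tau\Big(b(X_0,P_0)+\frac{v(Q_0)}{\ell^2}\Big)+C,
\]
with $C$ independent of $Q_0$, $P_0$, $\eta$ and $\tau$. Taking the infimum gives $E(\eta,\tau)\le-m(\eta)/\tau+C$.

Finally, if $\cF(\psi)\le E(\eta,\tau)+1$, then $\tau\cQ(\psi)\le-m(\eta)+C\tau$. The two remaining estimates follow from \eqref{pointwise} and \eqref{neg}. \qed

\section{Additional comments}\label{comments}

\subsection{Sharpness of the energy estimates}

Take $\eta_*=0$ in \eqref{en2}. The coefficient $-\frac12\|D_yu\|^2$ of $\eta$ is negative for all $\ell$ and $G$. For $G=0$, the minimizer is $e^{ixy/4}$ times a real Gaussian, up to a phase. Then $\cR_0(u)=-\frac18\int x^4|u|^2<0$, and this sign persists for small $G$ by compactness. So neither term of $O(\eta+\tau)$ can be improved in general.

By \eqref{Qa}, $E(\eta,\tau)$ is nonincreasing in $\eta$. Also $E(\eta,0)<E(0,0)$ for $0<\eta<\eta_c$. With \eqref{en1}, this shows that, as $\tau\to0$, the energy $E(\eta,\tau)$ tends to $E(0,0)$ if and only if $\eta\to0$.

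\subsection{About the Born-Huang term}\label{quarter}

If the factor $\frac14$ in \eqref{V} is replaced by $1$, the form $\cQ$ receives the extra potential
\[
-\frac34\Big(\frac1\tau+\tau\Big)+W_1,\qquad W_1=\frac34\Big(\frac{x^2}{\Omega^2}+\tau(1-\Omega^{-4})\Big)\ge0 .
\]
A fixed test function then shows that the minimum tends to $-\infty$, so it cannot converge to $E(0,0)$.

The proof of Theorem~\ref{sub} covers this potential too. Indeed, the derivatives of positive order of $W_1$ are $O(1+|q|)$, and $W_1u=\frac34(x^2-\tau x^4)u+\OS(\tau^2)$ for $u=\OS(1)$. Replacing $H_\pm$ by $H_\pm+W_1$ gives \eqref{en1}, \eqref{aplus} and \eqref{dist}, with $E(\eta,\tau)+\frac3{4\tau}$ in place of $E(\eta,\tau)$ and $L_\eta+\frac34x^2$ in place of $L_\eta$.

\subsection{Remaining questions}

When the scalar minimizers fail the Morse-Bott condition, we do not know the best exponent in \eqref{dist}. Above the threshold, Theorem~\ref{super} applies to all approximate minimizers, but it asserts neither the existence of ground states nor their profile inside the wells of $\cU$. The anisotropic nonlinearities and the time-dependent problem proposed in \cite[Section 6]{AN} are not treated here.

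\begin{thebibliography}{99}
\bibitem{ABL} A.~Aftalion, X.~Blanc, N.~Lerner. Fast rotating Bose-Einstein condensates in an asymmetric trap. \emph{J. Funct. Anal.} 257 (2009), 753--806.
\bibitem{AN} A.~Aftalion, F.~Nier. Adiabatic approximation for a two-level atom in a light beam. \emph{Ann. Fac. Sci. Toulouse Math.} (6) 22 (2013), 43--131. Numbering refers to arXiv:1111.3811.
\bibitem{Agm} S.~Agmon. \emph{Lectures on exponential decay of solutions of second-order elliptic equations}. Princeton University Press, 1982.
\bibitem{BC} W.~Bao, Y.~Cai. Ground states and dynamics of spin-orbit-coupled Bose-Einstein condensates. \emph{SIAM J. Appl. Math.} 75 (2015), 492--517.
\bibitem{BS} J.~F.~Bonnans, A.~Shapiro. \emph{Perturbation analysis of optimization problems}. Springer, 2000.
\bibitem{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch, B.~Simon. \emph{Schr\"odinger operators}. Springer, 1987.
\bibitem{DGJO} J.~Dalibard, F.~Gerbier, G.~Juzeli\=unas, P.~\"Ohberg. Artificial gauge potentials for neutral atoms. \emph{Rev. Mod. Phys.} 83 (2011), 1523--1543.
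\bibitem{FHT} Z.~Feng, P.~Henning, Q.~Tang. Structure and symmetry of the Gross-Pitaevskii ground-state manifold. arXiv:2603.28174.
\bibitem{LCGPS} Y.-J.~Lin, R.~L.~Compton, K.~Jim\'enez-Garc\'{\i}a, J.~V.~Porto, I.~B.~Spielman. Synthetic magnetic fields for ultracold neutral atoms. \emph{Nature} 462 (2009), 628--632.
\bibitem{Loj} S.~{\L}ojasiewicz. Sur le probl\`eme de la division. \emph{Studia Math.} 18 (1959), 87--136.
\bibitem{PST} G.~Panati, H.~Spohn, S.~Teufel. Space-adiabatic perturbation theory. \emph{Adv. Theor. Math. Phys.} 7 (2003), 145--204.
\bibitem{RSSG} J.~Radi\'c, T.~A.~Sedrakyan, I.~B.~Spielman, V.~Galitski. Vortices in spin-orbit-coupled Bose-Einstein condensates. \emph{Phys. Rev. A} 84 (2011), 063604.
\bibitem{Shu} M.~A.~Shubin. \emph{Pseudodifferential operators and spectral theory}. Second edition, Springer, 2001.
\bibitem{Sim} L.~Simon. Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. \emph{Ann. of Math.} 118 (1983), 525--571.
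\bibitem{Spi} I.~B.~Spielman. Raman processes and effective gauge potentials. \emph{Phys. Rev. A} 79 (2009), 063613.
\end{thebibliography}

\end{document}
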